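# A short proof of loss without recovery of Gibbsianness for diffusing continuous spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Külske and Redig studied a double-well ferromagnet evolving under independent Ornstein–Uhlenbeck diffusions. At high temperature it stays Gibbsian. At low temperature it is Gibbsian for short times and non-Gibbsian for all large times, in every external field. We give a short proof based on one single-site estimate and one finite-dimensional Gaussian integral. We also point out that the original argument needs a stronger low-temperature hypothesis than the one it states. An appendix closes this gap, so the theorem is proved as stated.

## 1. Statement and background

Fix $d\ge2$, $q,\rho,\rho_\infty>0$ and $h\in\mathbb R$. Write $n=2d$ and $g=\rho^{-2}$. The Hamiltonian on $\mathbb R^{\mathbb Z^d}$ is

$$\frac q2\sum_{x\sim v}(\sigma_x-\sigma_v)^2+\sum_x\Big(\frac g2\sigma_x^2-\log\cosh(g\sigma_x)-qh\sigma_x\Big),$$

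with each edge counted once. Let $\mu$ be a Gibbs (DLR) measure for it that is *tempered*, meaning $\sup_x\mu(|\sigma_x|)<\infty$. The plus state used in [KR] is one such measure (Section 5).

The evolved measure $\mu_t$ is the law of $\eta=e^{-t/2}Y$, where

$$Y_x=\sigma_x+\sqrt s\,Z_x,\qquad s=\rho_\infty^2(e^t-1).$$

Here $\sigma\sim\mu$, and the $Z_x$ are independent standard Gaussians.

As in [KR], a configuration $\xi\in\mathbb R^{\mathbb Z^d}$ is *good* if, for every site $o$, every $M<\infty$ and every bounded continuous $f$,

$$\sup_{\Lambda\supset V\text{ finite}}\ \sup_{\|\omega\|_\infty,\|\omega'\|_\infty\le M}\Big|\mu_t\big(f(\eta_o)\mid\xi_{V\setminus o}\omega_{\Lambda\setminus V}\big)-\mu_t\big(f(\eta_o)\mid\xi_{V\setminus o}\omega'_{\Lambda\setminus V}\big)\Big|\to0$$

as $V\uparrow\mathbb Z^d$. The measure $\mu_t$ is *Gibbs* if every configuration is good. Let $\beta_d$ be the critical coupling of the nearest-neighbour Ising model.

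**Theorem 1** (stated for the plus state in [KR, Theorem 1.3]).

- **(0)** If $q^{-1}>2d(1-\rho^2)$, then $\mu_t$ is Gibbs for all $t\ge0$.
- **(i)** For any $q,\rho$, there is $t_0>0$ such that $\mu_t$ is Gibbs for $0\le t\le t_0$.
- **(ii)** There is $t_1<\infty$ such that $\mu_t$ is not Gibbs for any $t\ge t_1$, provided that
$$q^{-1}+2d\rho^2<\beta_d^{-1}.\tag{L}$$

The times $t_0,t_1$ depend on neither $h$ nor $\mu$.

### Previous work

Dynamical loss of Gibbsianness was discovered for Ising spins in [EFHR]. Later work treats general local transformations, rotors and mean-field models [KO, EKOR, HRZ]. The only proof of the present theorem that I know is that of [KR]. It uses:

- an infinite-volume correspondence with a long-range Ising model, and a quenched version of it;
- Dobrushin's comparison theorem, with an auxiliary specification for short times;
- iterated infinite-volume limits and large-field uniqueness.

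That proof, in the arXiv version, has a gap. Its low-temperature criterion [KR, Theorem 2.4] is $a_0\lambda>\beta_d$, where $a_0\lambda=q/(1+2dq\rho^2)^2$. This says

$$q^{-1}+4d\rho^2+4d^2q\rho^4<\beta_d^{-1}.\tag{L$'$}$$

It is presented there as equivalent to (L), which would be true only if the square were absent. For fixed small $\rho$ and large $q$, (L) holds and (L′) fails.

### What is new

1. **A short proof.** Sections 2–5 prove (0), (i), and (ii) under (L′), which is the whole range reached by the original argument. They use none of the machinery listed above. The only external inputs are the FKG and Griffiths inequalities.
2. **More generality.** The proof covers every tempered initial Gibbs measure and gives explicit thresholds.
3. **The stated constant.** The appendix proves an Ising comparison theorem that upgrades (L′) to (L). It is more technical than the main proof and has no counterpart in [KR]. It is needed only for the parameters their argument misses.

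The hidden signs and the choice of bad configuration come from [KR]. Conditioning the initial spins on the evolved ones comes from [EFHR]. The coupling in Section 3 is a version of Dobrushin's [D].

## 2. One spin

Goodness is invariant under scaling, so we work with $Y$. Let $s>0$. For finite $W$, the law of $\sigma$ given $Y_W=y$ is

$$\mu_{W,y}(d\sigma)\propto\prod_{x\in W}e^{-(\sigma_x-y_x)^2/2s}\,\mu(d\sigma).$$

This measure is tempered because its density with respect to $\mu$ is bounded. For $o\notin W$, the conditional law of $Y_o$ is that of $\sigma_o+\sqrt sZ$ with $\sigma\sim\mu_{W,y}$.

Put $A_s=nq+g+1/s$ and $A_\infty=nq+g$. Under $\mu_{W,y}$, given all other spins, $\sigma_x$ has density proportional to $e^{-Au^2/2+bu}\cosh(gu)$, where

$$A=A_\infty+\frac{1_W(x)}s,\qquad b=q\sum_{v\sim x}\sigma_v+qh+1_W(x)\frac{y_x}s.$$

Completing the square shows that this is the law of

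$$X_b=\frac{b+g\tau}{A}+\frac Z{\sqrt A},\qquad \tau=\pm1\text{ independent of }Z,\quad \mathbb E\tau=\tanh\frac{gb}A.\tag1$$

Likelihood ratios are monotone, so this law increases stochastically with $b$. Its quantile coupling is therefore ordered, and it satisfies

$$\mathbb E|X_b-X_{b'}|=|\mathbb EX_b-\mathbb EX_{b'}|\le\Big(\frac1A+\frac{g^2}{A^2}\Big)|b-b'|.\tag2$$

Formula (1) also gives two a priori bounds. Let $K=\sup_x\mu_{W,y}(|\sigma_x|)$. From $A\,\mathbb E|X_b|\le|b|+g+\sqrt A$ we get

$$(nq+g)K\le nqK+q|h|+\|y\|_\infty/s+g+\sqrt{A_s}.$$

Since $K<\infty$,

$$gK\le q|h|+\|y\|_\infty/s+g+\sqrt{A_s}.\tag3$$

Next let $\sigma\sim\mu_{W,y}$ and $\sigma'\sim\mu_{W,y'}$ be independent, and put $D=\sup_x\mathbb E|\sigma_x-\sigma'_x|$. The same argument gives

$$gD\le\|y-y'\|_\infty/s+2g+2\sqrt{A_s}.\tag4$$

## 3. Gibbsianness

For $0<s\le\infty$, set $\kappa_s=nq\,(1/A_s+g^2/A_s^2)$. This increases with $s$.

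**Proposition 2.** If $\kappa_s\kappa_\infty<1$, the law of $Y$ is Gibbs.

*Proof.* Let $V$ contain the $\ell^1$-ball of radius $2R$ about $o$. Put $W=\Lambda\setminus o$, and let $y,y'$ be the two conditionings in the definition of goodness. Start with independent $\sigma\sim\mu_{W,y}$ and $\sigma'\sim\mu_{W,y'}$. Since $\|y-y'\|_\infty\le2M$, (4) bounds $D$ uniformly in $\xi,V,\Lambda,\omega,\omega'$.

For $k=2R-1,2R-2,\dots,0$ in turn, resample both configurations at the sites of

$$S_k=\{x:|x-o|_1\le k,\ |x-o|_1\equiv k \bmod 2\}.$$

Use the single-site conditional laws, with the quantile coupling. This preserves both marginal laws.

Let $D_k=\max_{x\in S_k}\mathbb E|\sigma_x-\sigma'_x|$ after stage $k$, and let $D_{2R}=D$. On $S_k$ the two conditionings agree, and all neighbours of $S_k$ lie in $S_{k+1}$. Hence (2) gives $D_k\le\kappa_\infty D_{k+1}$. For odd $k$ we have $S_k\subset W$, so $D_k\le\kappa_sD_{k+1}$. Therefore

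$$D_0\le D(\kappa_s\kappa_\infty)^R.$$

The function $u\mapsto\mathbb Ef(u+\sqrt sZ)$ has Lipschitz constant at most $\|f\|_\infty/\sqrt s$. So the two conditional expectations differ by at most $\|f\|_\infty D_0/\sqrt s$, which tends to $0$ as $R\to\infty$. ∎

## 4. Non-Gibbsianness

An Ising model with summable, translation-invariant couplings $J\ge0$ has weight $\exp(\sum_{\{x,v\}}J_{xv}\tau_x\tau_v)$. Diagonal entries of $J$ play no role. Let $m^*(J)$ be the decreasing limit of the magnetizations $\langle\tau_0\rangle^+_{V,J}$ with plus boundary condition. Call $J$ *ordered* if $m^*(J)>0$.

Let $P$ be the transition matrix of simple random walk, and put

$$G_s=(A_s-nqP)^{-1}=\frac1{A_s}\sum_{k\ge0}\Big(\frac{nq}{A_s}\Big)^kP^k.\tag5$$

**Proposition 3.** If $J=g^2G_s$ is ordered, the configuration $\xi\equiv-qhs$ is not good for the law of $Y$.

*Proof.* Take cubes $0\in V\subset\Lambda$. Let $y^\pm$ equal $\xi$ on $V$ and $\xi\pm2gs$ on $\Lambda\setminus V$. Under $\mu_{\Lambda,y^\pm}$ the total field is $0$ on $V$ and $\pm2g$ on $\Lambda\setminus V$. By (3), all first moments are bounded by a constant $K$ independent of $V,\Lambda$.

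*Step 1: for each fixed $V$,*

$$\liminf_{\Lambda\uparrow\mathbb Z^d}\ \pm\,\mu_{\Lambda,y^\pm}(\tanh g\sigma_0)\ge m^*(J).\tag6$$

We treat the plus sign; the other case is the same with signs reversed. Given $\sigma$, choose independent signs $\tau_x$, $x\in\Lambda$, with probabilities proportional to $e^{g\sigma_x\tau_x}$. Then $\mathbb E\tau_0=\mathbb E\tanh g\sigma_0$.

Let $G^\Lambda$ be the inverse of the restriction of $A_s-nqP$ to $\Lambda$. Expanding as in (5) gives $0\le G^\Lambda\uparrow G_s$. Put $\zeta_x=q\sum_{v\sim x,\,v\notin\Lambda}\sigma_v$. Given $\sigma_{\Lambda^c}$, the pair $(\sigma_\Lambda,\tau)$ has density proportional to

$$\exp\Big(-\tfrac12\langle\sigma,(G^\Lambda)^{-1}\sigma\rangle+\langle\sigma,w\rangle\Big),\qquad w=g\tau+2g1_{\Lambda\setminus V}+\zeta.$$

Integrating out $\sigma_\Lambda$ leaves $\exp(\frac12\langle w,G^\Lambda w\rangle)$. So, given also $\tau_{\Lambda\setminus V}$, the signs in $V$ form an Ising ferromagnet with couplings $g^2G^\Lambda$ and fields

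$$g^2\sum_{v\in\Lambda\setminus V}G^\Lambda_{xv}(2+\tau_v)+g(G^\Lambda\zeta)_x.$$

Since $2+\tau_v\ge1$, the first term is at least the field produced by plus spins on $\Lambda\setminus V$. The second tends to $0$ in $L^1$, because $\zeta$ is supported on the inner boundary of $\Lambda$, $\mathbb E|\zeta_v|\le nqK$, and $G_s$ is summable.

In the fixed volume $V$, the magnetization is continuous in the couplings. It is also Lipschitz and, by FKG, increasing in the fields. Hence $\liminf\mathbb E\tau_0\ge\langle\tau_0\rangle^+_{V,J}\ge m^*(J)$, proving (6).

*Step 2.* By (6), choose $V_k\uparrow\mathbb Z^d$ and $\Lambda_k\supset V_k$ with

$$\pm\,\mu_{\Lambda_k,y^\pm}(\tanh g\sigma_0)\ge m^*(J)/2.\tag7$$

Let $\nu_k^\pm$ be the law of $\sigma_0$ under $\mu_{\Lambda_k\setminus0,\,y^\pm}$. These laws are tight by (3), so along a subsequence $\nu^\pm_k\to\nu^\pm$ weakly.

If $\xi$ were good, $\nu^+$ and $\nu^-$ would have the same convolution with $N(0,s)$. Taking Fourier transforms would give $\nu^+=\nu^-$. But, with $\psi(u)=e^{-(u-\xi_0)^2/2s}$,

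$$\mu_{\Lambda_k,y^\pm}(\tanh g\sigma_0)=\frac{\int\tanh(gu)\psi(u)\,\nu_k^\pm(du)}{\int\psi(u)\,\nu_k^\pm(du)}.$$

These two sequences would then have the same limit, contradicting (7). ∎

## 5. Proof of Theorem 1

At $t=0$ every configuration is good, by the Markov property of $\mu$. Let $t>0$.

**(0)** The inequality $\kappa_\infty<1$ simplifies to $nqg<nq+g$, that is, $q^{-1}>2d(1-\rho^2)$. Proposition 2 then applies for every $s$.

**(i)** As $s\downarrow0$ we have $\kappa_s\downarrow0$. Proposition 2 therefore applies for all small $s$.

**(ii)** By (5), the nearest-neighbour entries of $g^2G_s$ are at least $g^2q/A_s^2$. This increases to $q/(1+2dq\rho^2)^2$ as $s\to\infty$. Under (L′), Griffiths' inequality shows that $g^2G_s$ is ordered for all large $s$, and Proposition 3 applies.

For the full range (L), define the probability kernel

$$Q_a=\sum_{k\ge1}a(1-a)^{k-1}P^k.$$

Off the diagonal, (5) gives $g^2G_s=B_sQ_a$, where

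$$a=1-\frac{nq}{A_s},\qquad B_s=\frac{nqg^2}{A_s(A_s-nq)}\ \uparrow\ \frac n{q^{-1}+2d\rho^2}\quad(s\to\infty).$$

Under (L), $B_s>n\beta_d$ for all large $s$. Theorem A below then shows that $g^2G_s$ is ordered, and Proposition 3 applies.

None of these conditions on $s$ involves $h$ or $\mu$. ∎

**The plus state is covered.** In [KR], $\mu^+=\int\nu^+(d\tau)N_\tau$. Here $N_\tau$ is Gaussian with covariance $G_\infty$ and mean $G_\infty(g\tau+qh)$, and $\nu^+$ is the Ising plus state with couplings $g^2G_\infty$ and field $qh$. The means are bounded, so $\mu^+$ is tempered.

If $\tau\equiv1$ outside a finite $\Lambda$, then $N_\tau$ is $N_{\mathbf 1}$ tilted by $\exp(g\sum_\Lambda(\tau_x-1)\sigma_x)$. The normalizing constant is proportional to the Ising weight of $\tau$. Mixing over the finite-volume plus measure therefore gives a multiple of

$$\prod_{x\in\Lambda}e^{-g\sigma_x}\cosh(g\sigma_x)\,N_{\mathbf 1}(d\sigma).$$

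This satisfies the DLR equations inside $\Lambda$. The DLR kernels are local and continuous, so the weak limit $\mu^+$ is a Gibbs measure.

## Appendix. From (L′) to (L)

This appendix concerns Ising models only. It reuses only the notation $n$, $P$, $Q_a$, $\beta_d$ and $m^*$.

**Theorem A.** If $d\ge2$, $0<a<1$ and $B>n\beta_d$, then $BQ_a$ is ordered.

We use the standard facts on pressures, Griffiths' inequalities, the random-cluster representation and Holley's theorem [FV, GHM]. Other cited results are stated where they are used.

### A.1. Transporting order along a path

Consider translation-invariant models indexed by $r\in[0,1]$, whose log-weight per site is $U_r+H\tau_0$. Here $U_r$ is a combination of products of two or four spins, with coefficients that are $C^1$ in $r$ as elements of $\ell^1$. Each model below is a ferromagnet or a marginal of one. With $\langle\cdot\rangle_{r,H}$ denoting the plus state, write

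$$[f]=\langle f\rangle_{r,H}-\langle f\rangle_{r,0}.$$

By Griffiths' inequality, $[f]\ge0$ for products of spins and $H\ge0$.

**Lemma A1.** Suppose $[\partial_rU_r]\ge-CH\langle\tau_0\rangle_{r,H}$ for all $r$ and $H>0$. If model $0$ is ordered, so is model $1$.

*Proof.* The pressure $p(r,H)$ is Lipschitz, and translation-invariant Gibbs states are tangent to it. With $H_r=He^{Cr}$, for almost every $r$,

$$\frac d{dr}\big(p(r,H_r)-p(r,0)\big)=\langle\partial_rU_r\rangle_{r,H_r}-\langle\partial_rU_r\rangle_{r,0}+CH_r\langle\tau_0\rangle_{r,H_r}\ge0.$$

Integrate, divide by $H$ and let $H\downarrow0$. This gives $e^Cm_1^*\ge m_0^*$. ∎

### A.2. Dimensions $d\ge3$

**Lemma A2.** Let $J\ge0$, with $J(x)\ge j$ at the $n$ neighbours of $0$. Put $\phi=\sum_{x\ne0}J(x)\tau_x$. Suppose

$$0\le\Gamma\le\min_{k=0,\dots,n}\big(kj\coth(kj)+2(n-k)j\tanh j\big),$$

with $0\coth0=1$. Then $[\phi^2]-\Gamma[\tau_0\phi]\ge-\Gamma\|J\|_1H\langle\tau_0\rangle_H$.

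*Proof.* Work in finite volume, representing the field and the plus boundary by a ghost spin. First put the field on every site except $0$.

Condition on the random-cluster edges not incident to $0$. Let $x_i$ be the total coupling of the $i$-th cluster to $0$. Then $\tau_0\phi=\sum_ix_i\epsilon_i$, with independent signs $\epsilon_i$ of mean $\tanh x_i$. We claim that merging clusters $1$ and $2$, which means conditioning on $\epsilon_1=\epsilon_2$, cannot decrease the mean of $\phi^2-\Gamma\tau_0\phi$.

Given $\epsilon_1\epsilon_2=\pm1$, the pair acts as one cluster of weight $w_\pm=|x_1\pm x_2|$. Up to a common constant, the mean is then

$$w_\pm^2-(\Gamma-2M)w_\pm\tanh w_\pm,\qquad M=\sum_{i\ge3}x_i\tanh x_i.$$

If the pair contains $k$ neighbours of $0$, then $w_+\ge kj$ and $M\ge(n-k)j\tanh j$. Thus $\Gamma-2M\le w_+\coth w_+$. Since $\tanh w/w$ decreases,

$$0\le w_+\tanh w_+-w_-\tanh w_-\le(w_+^2-w_-^2)\frac{\tanh w_+}{w_+}.$$

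The claim follows. The random-cluster measure increases with $H$, so $\langle\phi^2-\Gamma\tau_0\phi\rangle$ does too.

Finally, raise the field at $0$ from $0$ to $H$. This increases $\langle\phi^2\rangle$, and it increases $\langle\tau_0\phi\rangle$ at rate at most $\langle\phi\rangle_H$. Pass to infinite volume. ∎

For $nj\le1.52$ we may take

$$\Gamma=1+cj^2,\qquad c=8.64\ \ (d=3),\qquad c=2n-4\ \ (d\ge4).$$

Indeed, $x\coth x\ge1+x^2/3-x^4/45$ and $\tanh j\ge j-j^3/3$, so it suffices that

$$c\le\frac{k^2}3\Big(1-\frac{k^2j^2}{15}\Big)+2(n-k)\Big(1-\frac{j^2}3\Big).$$

For $n=6$, all seven values exceed $8.7$. For $n\ge8$, the right side is at least $0.28k^2+2(n-k)-0.2\ge2n-4$.

**The infrared criterion.** A reflection-positive ferromagnet is ordered if $\int(\hat J(0)-\hat J)^{-1}<1$, the integral being the average over $[-\pi,\pi]^d$ [FSS, FILS].

The kernel $Q_a$ is reflection positive: after Fourier transformation in $x_2,\dots,x_d$, it has the form $C\lambda^{|x_1|}$ for $x_1\neq0$, with $C>0$ and $0<\lambda<1$. Also $(1-\hat Q_a)^{-1}=1+a\hat P/(1-\hat P)$. Hence $BQ_a$ is ordered if $B>1+a\gamma_d$, where $\gamma_d=\sum_{k\ge1}P^k(0,0)$.

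We have $\gamma_d\le\gamma$, where

$$\gamma=0.52\ \ (d=3),\qquad\gamma=1/d\ \ (d\ge4).$$

For $d=3,4,5,6$, the classical values are $\gamma_d\approx0.5164,\ 0.2395,\ 0.1563,\ 0.1170$ [W, M]. For $d\ge7$, put $I_l=\int(1-\hat P)^{-l}$. Integration by parts gives

$$I_l-I_{l-1}=\frac ld\int\frac{\sin^2k_1}{(1-\hat P)^{l+1}}\qquad(l=1,2).$$

The entries of $(1-P)^{-2}$ are nonnegative, so $l=1$ gives $\gamma_d\le I_2/(2d)$. Since $d^{-1}\sum_i\sin^2k_i\le1-\hat P^2$, the case $l=2$ gives $I_2-I_1\le\frac2d(2I_2-I_1)$. Hence $I_2\le\frac53(1+\gamma_d)$, and $\gamma_d\le5/(6d-5)\le1/d$.

**Proof of Theorem A for $d\ge3$.** By the infrared criterion, we may assume $B\le\bar B:=1+\gamma a$. We follow a path $J=b(\alpha)Q_\alpha$, with $\alpha$ decreasing from $1$ to $a$, $b(1)=B$ and $0<b\le B$. It starts at the ordered model $BP$.

Here $U=\frac12\sum_xJ(x)\tau_0\tau_x$. From $-\alpha\,\partial_\alpha Q_\alpha=Q_\alpha^2-Q_\alpha$ we get

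$$2b\,[-\alpha\,\partial_\alpha U]=[\phi^2]-\big(b+\alpha b'-2J(0)\big)[\tau_0\phi].$$

We have $J(0)\ge b\alpha(1-\alpha)/n$, and we may take $j=\alpha b/n$. By Lemmas A1 and A2, order is transported provided that

$$\alpha b'\le S(\alpha,b):=1-b+\frac{c\alpha^2b^2}{n^2}+\frac{2\alpha(1-\alpha)b}n.\tag{A1}$$

Since $c/n^2\le0.24$, the function $S$ decreases in $b\in[0,1.52]$. Define

$$b(\alpha)=B-\int_\alpha^1S(r,\bar B)\frac{dr}r.$$

The integrand is less than $1$, and $B>n\beta_d\ge1$ by the mean-field bound. So $b>0$. It remains to show that the integral is nonnegative. Then $b\le B\le\bar B$, so (A1) holds, and Griffiths' inequality passes order from $b(a)Q_a$ to $BQ_a$.

Put $w=1+\gamma\alpha\ge\bar B$. Using $S(r,\bar B)\ge S(r,w)$ and $\alpha\log(1/\alpha)\le(1-\alpha^2)/2$, the integral is at least

$$\frac{1-\alpha}2\Big\{\Big(\frac{cw^2}{n^2}-\gamma\Big)(1+\alpha)+\frac{2w(1-\alpha)}n\Big\}.$$

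For $d\ge4$, we have $c/n^2=\gamma(1-\gamma)$ and $(1-\gamma)w^2\ge1-\gamma(1-\alpha)$. The braces are therefore at least $\gamma(1-\alpha)(1-2\gamma)\ge0$.

For $d=3$, expand and use $\alpha^3\ge\alpha^2-\alpha/4$. The braces are at least $0.053-0.207\alpha+0.206\alpha^2$, which has negative discriminant. ∎

### A.3. Dimension $2$

The next lemma adapts the duplication and reflection arguments of [L, MM].

**Lemma A3.** Let a pair ferromagnet be invariant under a reflection $\theta$, with $J_{xy}\ge J_{x,\theta y}$ for distinct $x,y$ strictly on the same side of the mirror. Take a finite symmetric volume with plus boundary condition, and apply a field $H\ge0$ on a symmetric set of sites. Put $\tau_x^\pm=(\tau_x\pm\tau_{\theta x})/2$. For distinct $x,y$ on one side, let $F=\{\tau^-_x\tau^-_y\ne0\}$. Then

$$\langle\tau_x^-\tau_y^--T1_F\rangle_H$$

is nonincreasing in $H$ whenever $T\le\lim_{H\to\infty}\langle\tau_x^-\tau_y^-\mid F\rangle_H$. In particular this holds for $T=0$.

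*Proof.* Let $\mathcal D$ be the set of sites on that side with $\tau^-\ne0$. Given $\mathcal D$, the model splits into two independent ferromagnets:

- the spins $\tau^-$ on $\mathcal D$, with couplings $2(J_{xy}-J_{x,\theta y})$ and no field;
- the spins $\tau^+$ off $\mathcal D$ together with the spins on the mirror, with nonnegative fields increasing in $H$.

The probability of $\mathcal D$ is proportional to the product of their partition functions and $\prod_{x\in\mathcal D}e^{-2J_{x,\theta x}}$.

Adding a site to a ferromagnet multiplies its partition function by the mean of $2\cosh(\text{local field})$. By Griffiths' inequality, this mean increases with the volume and with the fields. So the conditional odds that a site belongs to $\mathcal D$ increase with the rest of $\mathcal D$ and decrease with $H$.

By Holley's theorem, $\mathcal D$ decreases stochastically in $H$, also when conditioned on $F=\{x,y\in\mathcal D\}$. Moreover $\langle\tau_x^-\tau_y^-\mid\mathcal D\rangle$ is nonnegative, increasing in $\mathcal D$ and independent of $H$. Thus $\mathbb P_H(F)$ and $\langle\tau_x^-\tau_y^-\mid F\rangle_H-T$ are both nonnegative and nonincreasing, and so is their product. ∎

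Write $(J_1,J_2,J_4)$ for the square-lattice model with nearest-neighbour coupling $J_1$, diagonal coupling $J_2$ and four-spin plaquette coupling $J_4$. Put $E(x)=[\tau_0\tau_x]$, $E_1=E(1,0)$ and $E_2=E(1,1)$. Put $E_4=[\tau_\square]$, where $\tau_\square$ is the product of the spins of a plaquette. Finally set

$$\beta=B/4>\beta_2=\tfrac12\log(1+\sqrt2),\qquad z=1-a,\qquad u=Q_a(0),\qquad v=\sum_{|x|_1\ge2}Q_a(x).$$

**Step 1: reduction to finite range.** It suffices to find an ordered model $(J_1,J_2,0)$ with $J_1\ge J_2\ge0$ and

$$J_1+J_2\le\beta(1-u),\qquad J_2\le\beta v.\tag{A2}$$

Interpolate linearly from this model to $BQ_a$. Both endpoints satisfy the hypothesis of Lemma A3 for the mirrors $x_1=\frac12$ and $x_1=x_2$. For the first endpoint this follows from $J_1\ge J_2$. For $Q_a$, note that $f=(1-zP)^{-1}(\delta_y-\delta_{\theta y})$ is antisymmetric and vanishes at infinity. At a negative minimum $x$ on the side of $y$ we would have $f(x)\ge zf(x)$, which is impossible.

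Apply Lemma A3 with $T=0$. The first mirror shows that $E(x)$ increases in each $|x_i|$. The second, with $x=(0,-1)$ and $y=(1,0)$, gives $E(2,0)\ge E_2$. Thus $E(x)\ge E_2\ge E_1\ge0$ for $|x|_1\ge2$. By (A2),

$$\tfrac12[\partial_rU_r]\ge\big(\beta(1-u-v)-J_1\big)E_1+(\beta v-J_2)E_2\ge0,$$

and Lemma A1 applies.

**Step 2: planar starting points.** Put an extra spin at the centre of each plaquette, coupled to its four corners with strength $K$. Summing it out adds $L$ to each of the six pair couplings and $-\ell(L)$ to the four-spin coupling, where

$$e^{8L}=\cosh4K,\qquad\ell(L)=\tfrac14\log\cosh4L.$$

Thus $(J_1,J_2,-\ell(L))$ is the marginal of a pair model with direct couplings $J_1-2L$ and $J_2-L$. For $J_2=L$, that model is the planar Union Jack model.

By [CD, Theorem 1.1], a planar doubly periodic ferromagnet is ordered if the even subgraphs of its torus quotient with even winding in both directions carry less than half the weight of all even subgraphs. The weight of a subgraph is $\prod_e\tanh J_e$.

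For the Union Jack model, with $X=\tanh(J_1-2L)$ and $W=\tanh K$, these two weights are

$$1+W^4+2W^2(2X+X^2)\qquad\text{and}\qquad(1+X)^2(1+6W^2+W^4).$$

The criterion becomes $(1+X)\cosh2K>\sqrt2$. Rearranging gives the classical condition [VLO, FW]: for $I>2L>0$,

$$(I,L,-\ell(L))\text{ is ordered if }e^{4L}\sinh2I>1.\tag{A3}$$

By Griffiths' inequality, $(I,L,0)$ is then ordered too.

**Step 3: trading the four-spin term.** Suppose $J_4=-\ell(L')$ with $J_1-2L'\ge J_2-L'\ge0$. Apply Lemma A3 to the model with centre spins, with the field on the original sites only. Use the mirror $x_1=\frac12$, $x=(1,0)$ and $y=(1,1)$.

Given $F$, as $H\to\infty$ all original spins other than $x,y,\theta x,\theta y$ become $+1$. The remaining weight is $\exp(2(J_1-J_2+J_4)\tau^-_x\tau^-_y)$. Since $1_F=\frac14(1-\tau_x\tau_{\theta x})(1-\tau_y\tau_{\theta y})$, the lemma gives

$$-2(1+T)E_1+2E_2+TE_4\ge0\qquad\text{for }0<T\le\tanh2(J_1-J_2+J_4).$$

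By Lemma A1, order is transported in the direction $(-(1+T),1,T)$. Starting from (A3) and stopping at $J_4=0$, we reach an ordered model with

$$J_1+J_2=I+L-\ell(L),\qquad J_2=L+\ell(L)/T.\tag{A4}$$

Along the way $L'\le L\le J_2$, while $J_1-J_2$ and $J_1-J_2+J_4$ decrease. So it suffices to check $J_1-J_2\ge L$ and $T\le\tanh2(J_1-J_2)$ at the endpoint.

**Step 4: choice of parameters.** The identity $Q_a=aP+zPQ_a$ gives $u=zQ_a(1,0)$ and $v\ge3u$.

*Case $u\le0.04$.* Take $J_1=\beta(1-4u)$ and $J_2=3\beta u$, which satisfy (A2). The function

$$u\mapsto12\beta_2u+\log\sinh\big(2\beta_2(1-4u)\big)$$

is concave, vanishes at $0$, and exceeds $0.0006$ at $0.04$. Since $\beta>\beta_2$, (A3) applies.

*Case $u>0.04$.* We have $P^2(0,0)=1/4$ and $P^{2k}(0,0)\le9/64$ for $k\ge2$. Summing the series for $u$ gives

$$4Q_a(1,0)\le\varphi(z):=\frac{16-7z^2}{16(1+z)},\qquad u\le\frac{z\varphi(z)}4,\qquad v\ge1-\Big(1+\frac z4\Big)\varphi(z).$$

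The bound on $v$ increases in $z$. The bound on $u$ increases on $[0,0.7]$ and is below $0.04$ at $z=0.19$, so $z>0.19$. It is always below $0.081$, because $10.816z-7z^3<5.18$ on $[0,1]$.

Now apply (A4) with the following parameters.

| $z$ | $I$ | $L$ | $T$ | $J_1+J_2\le$ | $\beta_2(1-u)\ge$ | $J_2\le$ | $\beta_2v\ge$ |
|---|---|---|---|---|---|---|---|
| $[0.19,0.24]$ | 0.3750 | 0.049 | 0.50 | 0.41923 | 0.41990 | 0.05855 | 0.05889 |
| $[0.24,0.32]$ | 0.3637 | 0.058 | 0.45 | 0.41504 | 0.41517 | 0.07282 | 0.07346 |
| $[0.32,0.44]$ | 0.3490 | 0.070 | 0.40 | 0.40933 | 0.40987 | 0.09419 | 0.09627 |
| $[0.44,1)$ | 0.3371 | 0.080 | 0.30 | 0.40452 | 0.40499 | 0.12196 | 0.12976 |

In every row, $e^{4L}\sinh2I>1.0003$ and $J_1-J_2>0.16>L$. The values of $\tanh2(J_1-J_2)$ exceed $0.53$, $0.49$, $0.41$ and $0.31$ respectively, and hence exceed $T$. So each row gives an ordered model satisfying (A2).

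This proves Theorem A, and with it Theorem 1 under (L). ∎

## References

- [CD] D. Cimasoni, H. Duminil-Copin, The critical temperature for the Ising model on planar doubly periodic graphs, *Electron. J. Probab.* 18 (2013); arXiv:1209.0951.
- [D] R. L. Dobrushin, Prescribing a system of random variables by conditional distributions, *Theory Probab. Appl.* 15 (1970).
- [EFHR] A. van Enter, R. Fernández, F. den Hollander, F. Redig, Possible loss and recovery of Gibbsianness during the stochastic evolution of Gibbs measures, *Comm. Math. Phys.* 226 (2002).
- [EKOR] A. van Enter, C. Külske, A. Opoku, W. Ruszel, Gibbs–non-Gibbs properties for n-vector lattice and mean-field models, arXiv:0812.1751.
- [FILS] J. Fröhlich, R. Israel, E. Lieb, B. Simon, Phase transitions and reflection positivity I, *Comm. Math. Phys.* 62 (1978).
- [FSS] J. Fröhlich, B. Simon, T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, *Comm. Math. Phys.* 50 (1976).
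- [FV] S. Friedli, Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge, 2017.
- [FW] C. Fan, F. Y. Wu, Ising model with second-neighbor interaction I, *Phys. Rev.* 179 (1969).
- [GHM] H.-O. Georgii, O. Häggström, C. Maes, The random geometry of equilibrium phases, in *Phase Transitions and Critical Phenomena* 18 (2001).
- [HRZ] F. den Hollander, F. Redig, W. van Zuijlen, Gibbs–non-Gibbs dynamical transitions for mean-field interacting Brownian motions, arXiv:1312.3438.
- [KO] C. Külske, A. Opoku, The posterior metric and the goodness of Gibbsianness for transforms of Gibbs measures, *Electron. J. Probab.* 13 (2008).
- [KR] C. Külske, F. Redig, Loss without recovery of Gibbsianness during diffusion of continuous spins, *Probab. Theory Related Fields* 135 (2006). Numbering and comments refer to arXiv:math-ph/0409061.
- [L] J. L. Lebowitz, GHS and other inequalities, *Comm. Math. Phys.* 35 (1974).
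- [M] E. W. Montroll, Random walks in multidimensional spaces, especially on periodic lattices, *J. SIAM* 4 (1956).
- [MM] A. Messager, S. Miracle-Solé, Correlation functions and boundary conditions in the Ising ferromagnet, *J. Stat. Phys.* 17 (1977).
- [VLO] V. Vaks, A. Larkin, Yu. Ovchinnikov, Ising model with interaction between nonnearest neighbors, *Sov. Phys. JETP* 22 (1966).
- [W] G. N. Watson, Three triple integrals, *Quart. J. Math.* 10 (1939).
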